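# Local Stiffness, Stress and Binding Energy in Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** How far does the stress on an atom determine its elastic constants? In simulations of Lennard-Jones glasses and liquids, Kustanovich and Olami found a linear relation between the local stiffness $K$ and the local pressure $J$, and an upper cutoff on $J$. We derive the relation for $n$–$m$ potentials, together with its error. For the 12–6 potential the slope is $-19$, and the deviation of an atom from the line is given by the strain energy of its bonds, to within 5% if no bond is shorter than $0.99\sigma$. In the short range limit the line is $K=12nm-(n+m+1)J$. In every dense glass at zero pressure, the mean relative deviation from this line equals the relative excess of the energy over that of close packing. The proof rests on two bounds that hold in all local energy minima. One establishes the cutoff on tension and the other limits compression.

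## I. Introduction

The atoms of a glass feel no net force, but their bonds carry large tensions [1,2]. These tensions vary from site to site, and so do the local force constants. A relation between the two would allow the vibrational disorder of a glass to be read from its static stresses.

Kustanovich and Olami [3] found such a relation numerically. The trace $K_i$ of the force constant matrix of an atom was linear in its local pressure $J_i$, and a similar relation held between the tensors. They also saw a cutoff on $J_i$ and a quadratic dependence of the coordination number on $J_i$. Their explanation used the measured structure as an input. They suggested that the linearity is general for short range mono-atomic glasses, and left its derivation open.

Later studies of bond tensions [4] and local moduli [5] are also numerical. The closest analytic results concern bulk quantities. Zwanzig and Mountain expressed the high frequency moduli of a Lennard-Jones fluid through its pressure and energy [6], and the identity behind their formula is our starting point. Bailey *et al.* explained pressure–energy correlations by approximating the potential within the first peak [7].

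A law for all glasses requires control of all metastable environments. The size-independent bounds on atomic environments that we know of apply to global minima [8,9]. They are proved by moving an atom to a distant position, which says nothing about a local minimum. We use only force balance and linear stability, and assume no minimal distance between atoms.

Section III shows that these two conditions bound both tails of the distribution of local pressures. Section IV derives the linear law and identifies its scatter with that of the site energy. For short range potentials the mean scatter is then obtained exactly, in terms of the energy per atom.

## II. Elastic Description

We measure energies in units of the well depth $\varepsilon$, and lengths in units of the position $r_0$ of the minimum. The pair potential is

$$
U(r)=\kappa\left(\frac{r^{-n}}{n}-\frac{r^{-m}}{m}\right),\qquad \kappa=\frac{nm}{n-m},\qquad m\ge6,\quad n\ge2m. \tag{1}
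$$

Thus $U(1)=-1$, $U''(1)=nm$ and $m<\kappa\le2m$. For the 12–6 potential, $r_0=2^{1/6}\sigma$.

Every pair of atoms is called a bond. Let $r$ be its length and $e$ its unit vector. The force constant matrix, the site stress and the site energy tensor are

$$
A_i=\sum_j\Big[U''ee+\frac{U'}{r}(I-ee)\Big],\qquad S_i=-\sum_j rU'\,ee,\qquad \mathcal E_i=\sum_jU\,ee. \tag{2}
$$

We also use the scalars

$$
K_i=\operatorname{tr}A_i,\qquad J_i=\sum_jU',\qquad E_i=\sum_jU,\qquad T_i=\sum_j|U'|. \tag{3}
$$

Here $A_i$, $S_i$, $K_i$ and $J_i$ are defined as in [3], so positive $J_i$ means tension. The geometry around atom $i$ is described by

$$
M_p(i)=\sum_j r_{ij}^{-p},\qquad s_i=\min\big(1,\min_j r_{ij}\big). \tag{4}
$$

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. They do not depend on $n$, $m$ or the sample. We write $x_+=\max(x,0)$.

## III. Stress and Structure

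### A. Systems studied

A configuration is either a finite cluster in three dimensions, or a periodic sample with cell volume $V$ and no period shorter than 2. Sums over neighbors include all images, and $\langle\cdot\rangle$ is the average over atoms. The energy per atom is $u=\langle E\rangle/2$. A periodic sample of number density $\rho$ has virial pressure $P=\rho\langle\operatorname{tr}S\rangle/6$.

By a **glass** we mean any configuration in which all forces vanish and the Hessian of the energy, at fixed cell, is nonnegative. This includes every local minimum, however it was prepared.

One packing estimate holds in any configuration. Atom $i$ and the atoms with $s_j\ge s_i$ are at mutual distances of at least $s_i$. Hence, for $p\ge6$,

$$
\sum_{j:\,s_j\ge s_i}r_{ij}^{-p}\le Cs_i^{-p},\qquad \langle M_p\rangle\le C\langle s^{-p}\rangle. \tag{5}
$$

The second inequality follows by assigning each bond to the end with the smaller $s$.

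### B. Stretched environments

In a glass the restriction on $j$ in eq. (5) can be removed. **Every atom of every glass satisfies**

$$
M_p(i)\le n^C s_i^{-p}\qquad(p\ge6), \tag{6}
$$

**and consequently**

$$
J_i\le n^C,\qquad E_i\ge-n^C,\qquad s_i^{-n}\le 1+T_i\le2|J_i|+n^C. \tag{7}
$$

The local tension therefore has a cutoff that depends only on the potential.

The mechanism is buckling. Suppose an atom were surrounded by much denser material. Compression would then rise steeply away from it, and force balance would require the compressed bonds to be almost tangential. Such bonds are unstable to radial displacements. This destabilizing effect of compression is discussed in [2]. The estimate is a discrete analogue of the doubling property of nonnegative adjoint solutions of elliptic equations [10].

It suffices to prove eq. (6) for $p=6$. Put the chosen atom, labeled 0, at the origin and take $s_0$ as the unit of length. All other atoms then have $|x_j|\ge1$. The potential becomes a positive multiple of $\Phi=r^{-n}/n-\mu r^{-m}/m$, with $0<\mu\le1$. We must bound the finite sum $M=\sum_{j\ne0}|x_j|^{-6}$, and may assume $M\ge1$. Set

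$$
q=n+3,\qquad w_j=|x_j|^{-q},\qquad \ell=c_0n^{-3},\qquad \delta=\ell^2,
$$

where $c_0$ is a small absolute constant. Call a bond *short* if $r<\delta$ and *long* otherwise. Let $\theta_{jk}$ be the angle between bond $jk$ and $x_j$. Summing over ordered pairs, define

$$
W=\sum_{\rm short}w_jr_{jk}^{-n},\qquad W_\parallel=\sum_{\rm short}w_jr_{jk}^{-n}\cos^2\theta_{jk}.
$$

*Long bonds.* For a long bond with $j\neq0$ we have $|x_k|\le|x_j|+r\le2|x_j|r/\delta$. The sum of $r^{-6}$ over the long bonds of atom $j$, including its bond to atom 0, is thus at most $C\delta^{-6}|x_j|^6M$. On these bonds $|\Phi'|+\|\nabla^2\Phi\|\le Cn\delta^{4-n}r^{-6}$. Since $q-7\ge6$,

$$
\sum_{j\ne0}|x_j|^{1-q}\sum_{k\ \rm long}\big(|\Phi'|+\|\nabla^2\Phi\|\big)\le CB,\qquad B=n\delta^{-n-2}M^2. \tag{8}
$$

*Force balance.* Take the scalar product of the force on atom $j$ with $v_j=v(x_j)$, where $v(x)=x|x|^{-q}$, and sum over $j\ne0$. By eq. (8),

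$$
\sum_{\rm short}\frac{-\Phi'}{r}\,(x_j-x_k)\cdot(v_j-v_k)=O(B).
$$

On a short bond $-\Phi'/r=r^{-n-2}[1+O(\delta)]$. Also $\nabla v=|x|^{-q}(I-q\hat x\hat x)$, and the second derivatives of $v$ along the bond are $O(n^2w_j)$. Each term therefore equals $w_jr^{-n}[1-q\cos^2\theta_{jk}+O(n^2\delta)]$, which gives

$$
(n+3)W_\parallel-W\le Cn^2\delta W+CB. \tag{9}
$$

*Stability.* Fix a smooth radial function $\chi$, supported in the unit ball, with $\int(\partial_1\chi)^2=1$. Let $\chi_\ell(x)=\ell^{-1/2}\chi(x/\ell)$. For a center $y$ with $|y|\ge1/2$, displace the atoms by $\zeta_j=\hat y\,\chi_\ell(x_j-y)$. In a periodic sample their images move with them, and these enter only through long bonds. Stability gives

$$
\sum_{j:\,|x_j-y|<\ell}\ \sum_k\zeta_j\cdot\nabla^2\Phi(x_j-x_k)\,(\zeta_j-\zeta_k)\ge0 .
$$

Integrate this over $y$ with weight $|y|^{-q}$. We have $\int|y|^{-q}|\zeta_j|\max|\chi_\ell|\,dy\le Cw_j$, so the long bonds contribute $O(B)$. After symmetrization, each ordered short pair contributes

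$$
\frac12\int|y|^{-q}\,\big(\hat y\cdot\nabla^2\Phi\,\hat y\big)\,\big[\chi_\ell(x_j-y)-\chi_\ell(x_k-y)\big]^2dy .
$$

The integrand vanishes unless $|y-x_j|\le2\ell$. In that region

$$
|y|^{-q}\,\hat y\cdot\nabla^2\Phi\,\hat y=w_jr^{-n-2}\big[(n+2)\cos^2\theta_{jk}-1+O(n^2\ell)\big].
$$

The squared difference integrates to $r^2[1+O(r/\ell)]$, and $r/\ell\le\ell$. Hence

$$
W-(n+2)W_\parallel\le Cn^2\ell W+CB. \tag{10}
$$

Adding eqs. (9) and (10) gives $W_\parallel\le Cn^2\ell W+CB$. Equation (10) then gives $W\le Cn^3\ell W+CnB$. For small $c_0$ we conclude that $W\le CnB$.

*Packing.* Let $b_j$ be the smaller of $\delta$ and the nearest neighbor distance of atom $j\ne0$. The balls of radius $b_j/2$ around the atoms are disjoint. Therefore

$$
\sum_j b_j^3|x_j|^{-3-9/n}\le C\int_{|x|\ge1/2}|x|^{-3-9/n}dx\le Cn .
$$

Moreover $\sum_jw_jb_j^{-n}\le W+\delta^{-n}M\le CnB$. Now

$$
|x_j|^{-6}=\big(w_jb_j^{-n}\big)^{3/q}\big(b_j^3|x_j|^{-3-9/n}\big)^{n/q},
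$$

so Hölder's inequality yields

$$
M\le(CnB)^{3/q}(Cn)^{n/q}\le Cn\delta^{-3}M^{6/q}.
$$

Since $6/q\le2/5$, this gives $M\le n^C$ and proves eq. (6).

To obtain eq. (7), return to the original units. If $s_i<1$, the shortest bond gives $T_i\ge6(s_i^{-n}-s_i^{-n/2})\ge s_i^{-n}-1$. Thus $s_i^{-n}\le1+T_i$ in all cases. By eq. (6),

$$
J_i+T_i=2\sum_{r>1}U'\le2\kappa M_6(i)\le n^C(1+T_i)^{1/2},
$$

which gives the bounds on $J_i$ and $T_i$. Similarly, $E_i\ge(s_i^{-n}-1)/n-n^Cs_i^{-n/2}$. The minimum of this expression over $s_i$ is at least $-n^C$, with a larger $C$.

Stability cannot be dropped. In a cubic cell of side 2, put $N$ atoms on the vertical line through $(0,0)$ and one atom on the vertical line through $(1,1)$. Minimize the energy over their heights. The horizontal forces vanish by reflection symmetry, so this is an equilibrium. All bonds of the lone atom are stretched, and at least $N$ of them have lengths in $[\sqrt2,\sqrt3]$. It therefore has $J\ge cN$.

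### C. Compressed environments

**Every periodic glass satisfies**

$$
\rho\,\langle s^{-3n/2}\rangle\le n^C(1+P_+)^{3/2}. \tag{11}
$$

For the 12–6 potential, eq. (6) gives $|J_i|\le Cs_i^{-13}$. At zero pressure, the number of atoms per unit volume with $J_i<-x$ is therefore at most $Cx^{-18/13}$.

The proof adapts Serre's Monge–Ampère argument for positive divergence-free tensors [11]. Its two-dimensional counterpart is the conservation of force tile area [12]. Here the stress is not positive, so the stretched bonds must be controlled as well.

Let $\eta(x)\propto(1+|x|^2)^{-7/4}$ have unit integral. It varies by at most a factor $C$ over a distance 2, and $\eta*\eta\le C\eta$. Define

$$
\Pi(x)=\sum_is_i^{-n}\eta(x-x_i),\qquad f=\Pi^{3/2}\big/\,\overline{\Pi^{3/2}},
$$

where the sum includes images and the bar is a volume average.

For every smooth positive periodic $f$ of mean 1 there is a smooth periodic $\phi$ with $I+\nabla^2\phi>0$ and $\det(I+\nabla^2\phi)=f$ [13]. Put $H=\eta*(I+\nabla^2\phi)$ and $h=\operatorname{tr}H$. The arithmetic–geometric mean inequality and the properties of $\eta$ give

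$$
\bar h=3,\qquad h\ge3\,\eta*f^{1/3},\qquad \eta*h\le Ch,\qquad 0<H(x)\le CH(y)\ \text{ for }|x-y|\le2. \tag{12}
$$

Write $H_i$ and $h_i$ for the values at $x_i$. Multiply the forces by the periodic field $\eta*\nabla\phi$ and sum over one cell. This gives

$$
\sum_{i\in\rm cell}\sum_j(-rU')\int_0^1e\cdot H(x_i+\lambda re)\,e\;d\lambda=6PV. \tag{13}
$$

*Compressed bonds.* By eq. (12), the bonds with $r<1$ contribute at least $c\sum_iG_i$, where $G_i=\sum_{j:\,r<1}r|U'|\,e\cdot H_ie$.

Stability under a displacement of atom $i$ makes $\sum_j\nabla^2U$ nonnegative, where the sum omits the images of $i$. Also

$$
\nabla^2U\le\kappa\big[(n+2)r^{-n-2}ee-(r^{-n-2}-r^{-m-2})I\big].
$$

If $s_i<1$, the nearest neighbor is not an image of $i$. Contracting with $H_i$ then gives

$$
h_is_i^{-n-2}\le(n+2)\sum_jr^{-n-2}\,e\cdot H_ie+h_iM_{m+2}(i).
$$

We insert $r^{-n-2}\le r^{-m-2}+s_i^{-2}\,r|U'|\,\mathbf 1_{r<1}$ and use eq. (6):

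$$
h_is_i^{-n}\le(n+2)G_i+n^Ch_is_i^{-n/2}. \tag{14}
$$

This also holds, trivially, when $s_i=1$.

*Stretched bonds.* A bond with $r>1$ contributes to eq. (13) a term of magnitude at most $Cnr^{-7}\int h(y)\,dy$. The integral runs over the points within distance 1 of the bond. At these points $r^{-7}\le C\eta(y-x_i)\eta(y-x_j)$.

Let $\nu(y)$ be the number of atoms within distance 1 of $y$, so that $\sum_i\eta(y-x_i)\le C\,\eta*\nu$. By Jensen's inequality and eq. (12), the total contribution is at most

$$
Cn\int_{\rm cell}h\,(\eta*\nu)^2\le Cn\int_{\rm cell}(\eta*h)\,\nu^2\le Cn\sum_{i\in\rm cell}h_i\,[1+M_6(i)]\le n^C\sum_{i\in\rm cell}h_is_i^{-n/2}.
$$

*Combining the two.* Let $X=\sum_{i\in\rm cell}h_is_i^{-n}$. Equations (13) and (14) now give

$$
X\le\Lambda\Big(P_+V+\sum_{i\in\rm cell}h_is_i^{-n/2}\Big),\qquad\Lambda=n^C. \tag{15}
$$

Define $d$ by $d^{-n/2}=2\Lambda$. Atoms with $s_i<d$ contribute at most $X/2$ to the right side. The other atoms are at least $d$ apart, so for them $\sum h_i\le Cd^{-3}\bar hV\le C\Lambda V$. Hence $X\le n^C(1+P_+)V$.

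On the other hand, eq. (12) gives

$$
X\ge3\int_{\rm cell}\Pi f^{1/3}=3V\big(\overline{\Pi^{3/2}}\big)^{2/3}.
$$

Finally, $\Pi^{3/2}\ge\sum_is_i^{-3n/2}\eta(x-x_i)^{3/2}$, and the volume average of this sum is $c\rho\langle s^{-3n/2}\rangle$. This proves eq. (11).

## IV. Stresses and Elastic Constants

Define the remainders $R_i$ and $\mathcal R_i$ by

$$
K_i=-(n+m+1)J_i-nmE_i+R_i, \tag{16}
$$

$$
A_i=(n+m+4)S_i-(\operatorname{tr}S_i)I-nm\,\mathcal E_i+\mathcal R_i. \tag{17}
$$

We prove three statements.

**(a) The 12–6 potential.** Take any atom in any configuration, and restrict the sums to any $z$ of its bonds, for example those of the first peak. If these bonds have $r\ge0.88$, then

$$
K_i=-19J_i+72z-72(1+\xi_i)(z+E_i),\qquad|\xi_i|\le0.05. \tag{18}
$$

If they have $r\ge0.8$, then $|\xi_i|\le0.16$. The quantity $z+E_i=\sum(1+U)\ge0$ is the strain energy of the bonds.

**(b) Every atom of every glass.** For $m\ge12$, with all bonds included,

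$$
|R_i|,\ \|\mathcal R_i\|\le2(n+1)\,T_i\sinh\tau_i+1,\qquad\tau_i=\frac{C\ln(n+|J_i|)}{m}. \tag{19}
$$

The pressure term in eq. (16) is a sum of bond terms of total magnitude $(n+m+1)T_i$. When $\tau_i$ is small, the relative error is thus of order $\tau_i$.

**(c) The linear law and its exact scatter.** Let $m\to\infty$ with $2m\le n\le m^2$, and put

$$
D_i=K_i+(n+m+1)J_i-12nm .
$$

**Uniformly over all periodic glasses with $\rho\ge1/2$ and $P\le m/12$,**

$$
\frac{\langle|D|\rangle}{12nm}=\frac{u+6}{6}+O\!\left(\frac{\ln m}{m}\right),\qquad \frac{\langle D_+\rangle}{12nm}=O\!\left(\frac{\ln m}{m}\right). \tag{20}
$$

In this limit $-6$ is the energy per atom of the close-packed crystal. The line $D=0$ is therefore the upper edge of the $K$–$J$ plot, and the mean distance below it measures the excess energy of the glass.

The statement extends to any periodic configuration with such $\rho$ and $P$, in particular to a liquid snapshot. There eq. (20) holds as an upper bound after a fraction $O(m^{-2})$ of the atoms is omitted.

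### A. A single bond

The potential satisfies $r^2U''+(n+m+1)rU'+nmU=0$, which is the identity underlying [6]. Eliminating $U$ gives $R_i=\sum_j\psi(r_{ij})$, with

$$
\psi=(1-r^2)U''+\big[2/r+(n+m+1)(1-r)\big]U'.
$$

Put $t=\ln r$ and $\alpha=n-m$. Then $2rU''/U'=\alpha\coth(\alpha t/2)-(n+m+2)$, and substitution gives

$$
\psi=-U'\sinh t\,\Big[1+\omega(t)+(n+m+1)\tanh\frac t2\Big],\qquad \omega=\alpha\coth\frac{\alpha t}2-2\coth t. \tag{21}
$$

In the same way, the contribution of a bond to $\mathcal R_i$ has the eigenvalue $U'\sinh t\,(n+m+4-\omega)$ along the bond and $-2U'\sinh t$ across it.

The function $\omega$ is odd. For $x>0$ the derivative of $x\coth x$ lies between $0$ and $\min(1,2x/3)$. Integrating it from $t$ to $\alpha t/2$ gives

$$
0\le\omega\le\min\big(\alpha-2,\ (\alpha^2-4)t/6\big)\qquad(t>0). \tag{22}
$$

The contribution of any bond to either remainder is therefore bounded by

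$$
2(n+1)\,|\sinh t|\,|U'|. \tag{23}
$$

For the 12–6 potential, $1+U=(1-r^{-6})^2$ and $U'=12r^{-7}(1-r^{-6})$. Let $\beta$ denote the square bracket in eq. (21). Then

$$
\frac{|\psi|}{72(1+U)}=\frac{e^{-4t}\sinh t}{12\sinh3t}\,|\beta|\le\frac{e^{-4t}|\beta|}{36}.
$$

By eq. (22), $\beta$ lies between $1$ and $1+89t/6$. There are three ranges:

- For $r\ge1$, $e^{-4t}\beta\le(89/24)e^{-65/89}<1.8$.
- For $0.88\le r\le1$, $|\beta|\le1$ and $e^{-4t}<1.7$.
- For $0.8\le r\le1$, $e^{-4t}|\beta|<5.7$.

Summing over the bonds proves (a).

The slope can be compared with the fit $K=-0.24J+12.2$ of [3], where $J$ is in units of $\varepsilon/\sigma$. The unit of $K$ is not stated there. If it is N/m, the argon parameters used there turn $-19/r_0$ into $-0.243$. Twelve unstrained bonds and the reported background $J_{bg}=11.5$ give an intercept of $12.6$, if the background of $K$ is neglected.

The coordination number is tied to the same strain energy. For the 12–6 first peak sums, the Cauchy–Schwarz inequality gives

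$$
z=-E_i+\sum(1-r^{-6})^2\ \ge\ -E_i+\frac{J_i^2}{144\sum r^{-14}}, \tag{24}
$$

with equality when the bonds have equal lengths. At fixed site energy, small strains thus raise $z$ at least quadratically in $J_i$.

A weaker form of eq. (18) holds for any $C^4$ potential whose only global minimum is a nondegenerate one, $U(1)=-1$. Put $k=U''(1)$ and $\gamma=-U'''(1)/k-2$. Then $U''+2U'/r+\gamma U'-k$ vanishes to second order at $r=1$. On any compact range of bond lengths it is bounded by $\Gamma(1+U)$ for some constant $\Gamma$, so $|K_i+\gamma J_i-kz|\le\Gamma(z+E_i)$.

### B. Summing over the environment

To prove (b), take the constant in $\tau_i$ large. By eq. (7), atom $i$ has no bond with $t<-\tau_i$. By eq. (23), the bonds with $|t|\le\tau_i$ give the first term of eq. (19). By eqs. (6) and (7), the longer bonds give at most

$$
(n+1)\kappa\,e^{-(m-6)\tau_i}M_6(i)\le n^C(1+T_i)\,e^{-m\tau_i/2}\le1 .
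$$

This proves (b).

For (c), note that $\operatorname{tr}S_i=\kappa[M_n(i)-M_m(i)]$ and that $\langle\operatorname{tr}S\rangle=6P/\rho\le m$. With eq. (5),

$$
\langle s^{-n}\rangle\le1+\langle M_n\rangle\le2+\langle M_m\rangle\le2+C\langle s^{-n}\rangle^{1/2}.
$$

Hence

$$
\langle s^{-n}\rangle\le C,\qquad\langle M_p\rangle\le C\quad(6\le p\le n). \tag{25}
$$

Let $\tau=C_1\ln m/m$, with $C_1\ge2$ to be fixed below. Call an atom *crowded* if $s_i<e^{-\tau}$, and let $\mathbf 1_{\rm cr}$ indicate this. The fraction of crowded atoms is at most $Ce^{-n\tau}=O(m^{-2})$.

*Site energies.* At most twelve points on the unit sphere can have mutual distances of at least 1 [14]. By compactness, for small $\tau$ an uncrowded atom has at most twelve uncrowded neighbors within distance $e^\tau$. Each of these bonds has $U\ge-1$, and every bond has $U\ge-2r^{-m}$. Therefore

$$
(-12-E_i)_+\le2{\sum_j}'r_{ij}^{-m},
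$$

where the sum runs over bonds that are longer than $e^\tau$ or have a crowded end.

The first kind contributes at most $Ce^{-(m-6)\tau}$ on average, by eq. (25). We assign each bond of the second kind to the end with the smaller $s$. By eqs. (5) and (25), these contribute at most $C\langle s^{-m}\mathbf 1_{\rm cr}\rangle\le Ce^{-(n-m)\tau}$. Using $|x|=x+2(-x)_+$, we obtain

$$
\langle(-12-E)_+\rangle=O(1/m),\qquad\langle|E+12|\rangle=2(u+6)+O(1/m). \tag{26}
$$

*Remainders of uncrowded atoms.* By eq. (23), a bond with $|t|\le\tau$ has $|\psi|\le Cnm\tau(r^{-n}+r^{-m})$. A bond with $t>\tau$ has $|\psi|\le Cnm\,e^{-m\tau/2}r^{-6}$. Equation (25) then gives

$$
\langle|R|\,(1-\mathbf 1_{\rm cr})\rangle\le Cnm\,\tau. \tag{27}
$$

Equations (25)–(27) use neither force balance nor stability. Since $D_i=-nm(E_i+12)+R_i$, they prove the statement for arbitrary configurations.

*Remainders of crowded atoms.* These atoms are rare, but in a general configuration they can dominate the average. Section III excludes this in a glass. Equations (23) and (6) give $|R_i|\le Cn^2[M_{n+2}(i)+M_m(i)]\le n^Cs_i^{-n-2}$. By eq. (11),

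$$
\langle|R|\,\mathbf 1_{\rm cr}\rangle\le n^Ce^{-(n/2-2)\tau}\langle s^{-3n/2}\rangle\le m^{C-C_1/2}.
$$

The last exponent $C$ does not depend on $C_1$, so we can fix $C_1$ to make this at most 1. Then $\langle|R|\rangle=O(n\ln m)$. Together with eq. (26), this proves eq. (20).

## V. Conclusions

The stiffness of an atom is fixed, up to a controlled error, by its local pressure and its binding energy. The linear relation of Kustanovich and Olami results when the binding energies are nearly uniform. For short range forces almost no atom is bound by appreciably more than twelve well depths, so a low total energy forces this uniformity. Equation (20) thus gives a precise form to their hypothesis for the $n$–$m$ family. One line serves all dense glasses at low pressure, and it becomes exact in the mean if and only if the energy approaches that of the crystal.

The cutoff on tension holds in every glass and is a consequence of stability. An equilibrium liquid gives positive weight to every arrangement, so a cutoff observed there can only be statistical.

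We have not evaluated the constants $C$, and the proofs make them large. Statements (b) and (c) are therefore results about the short range limit. For the 12–6 potential, the quantitative results are eqs. (18) and (24), while eqs. (7) and (11) give the existence of the cutoff and a bound on the tail. The sharp value of the cutoff remains open.
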